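\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tO}{\widetilde{O}}

\title{\(k\)-means++ Needs Only \emph{One} Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The \(k\)-means++ algorithm of Arthur and Vassilvitskii (SODA 2007) draws each center from a distribution that depends on all earlier centers, so its direct implementation reads the data \(k\) times. Most ways of avoiding this cost change the distribution. Makarychev, Reddy and Shan (NeurIPS 2020) preserve it, using \(O(\log(\opt_1/\opt_k))\) passes. We show that one pass is enough. In every metric space there is a mergeable sketch, holding \(O(k)\) input points in expectation, from which we output centers with \emph{exactly} the \(k\)-means++ distribution. This size is optimal and depends on neither the number of points \(n\) nor the aspect ratio \(\Delta\). In \(\R^d\), the pass can be made with \(\tO(k)\) stored points in \(\tO(nd+k^2d\log 2\Delta)\) time. A sketch of \(O(rk)\) points serves all noisy versions of \(k\)-means++ whose sampling weights are distorted by factors in \([1,r]\). The proof views \(k\)-means++ as a race driven by one random mark per point. Progress in this race is a Lipschitz function of position, which lets us discard most points for good without knowing any center.

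\medskip\noindent
Three lower bounds accompany these results. The \(k^2\) term is necessary under the Orthogonal Vectors hypothesis. Greedy \(k\)-means++ needs \(\Omega(n)\) bits in one pass, already for \(k=2\) on the line. Finally, the linear dependence on \(r\) is optimal.
\end{abstract}

\section{Introduction}

In the \(k\)-means problem we are given a list \(X\) of \(n\) points and an integer \(k\). We seek a set \(C\) of \(k\) centers for which
\[
\phi(X,C)=\sum_{x\in X}\dist(x,C)^2
\]
is small, and denote the minimum by \(\opt_k(X)\). The \(k\)-means++ algorithm of \citet{av} draws \(c_1\) uniformly from \(X\). Given \(C_{j-1}=\{c_1,\dots,c_{j-1}\}\), it draws \(c_j=x\) with probability \(\dist(x,C_{j-1})^2/\phi(X,C_{j-1})\). It is an \(O(\log k)\) approximation in expectation and the standard way to initialize Lloyd's method.

Every draw changes the distribution of the next one, so the direct implementation makes \(k\) passes over the data. This is widely regarded as the algorithm's main drawback, and it has prompted many substitutes. They include \(k\)-means\(\|\) \citep{bahmani}, streaming variants \citep{ajm,streamkm}, Markov chain samplers \citep{bachem}, and samplers based on approximate nearest neighbors \citep{clnss,saj}. Each has a different output distribution and needs its own analysis.

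Such changes are delicate, as the study of \emph{noisy} \(k\)-means++ shows \citep{behs,gor,shah}. \citet{shah} proves that pointwise errors of \(1\pm\eps\) in the probabilities cost only a factor \(1+O(\eps)\) in the classical guarantee, while small errors in total variation can destroy it altogether. This raises a more basic question: does one have to change the distribution at all? The best answer we know of is due to \citet{mrs}. They sample exactly from the \(k\)-means++ distribution in \(O(k/\ell+\log(\opt_1/\opt_k))\) expected passes, selecting \(\ell\) candidates per pass. We reduce the number of passes to one, with optimal memory.

Our result covers noisy sampling as well. A \emph{noise rule of level \(r\geq1\)} multiplies the weight of each point \(x\) in step \(j\) by some \(a_j(x)\in[1,r]\) before the weights are normalized. The multipliers may depend on \(X\), on the earlier centers and on the rule's own randomness, and we only query them at stored points. Level \(r=1\) is ordinary \(k\)-means++. Every \(\eps\)-noisy adversary of \citet{behs} is a rule of level \((1+\eps)/(1-\eps)\).

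Throughout, \(k\geq2\), and \(X\) lies in an arbitrary metric space and occupies at least \(k\) distinct locations. Repeated entries count as different points. The input and its order are fixed in advance, and we use exact real arithmetic.

\begin{theorem}[Main Theorem]\label{thm:main}
For every \(k\geq2\) and \(r\geq1\) there is a randomized sketch, consisting of a subset of the input, one number per stored point and one further number, with the following properties.
\begin{enumerate}
\item[(a)] From the sketch of \(X\) one can output \((c_1,\dots,c_k)\) with exactly the distribution of \(k\)-means++ on \(X\). The same holds for every noise rule of level \(r\), and the rule need not be known when the sketch is built.
\item[(b)] Sketches of disjoint lists can be merged. For every list \(S\) and every \(\lambda\geq0\), the sketch of \(S\) has at most \(185\,r(k+\lambda)\) points with probability at least \(1-2e^{-\lambda}\), whatever the order of the merges. Its expected size is \(O(rk)\).
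\item[(c)] Algorithm~\ref{alg:main} builds the sketch and outputs the centers in one pass, using \(O(r^2nk)\) distance evaluations in expectation. With probability at least \(1-\delta\), it never holds more than \(O(r(k+\log(n/\delta)))\) points.
\end{enumerate}
\end{theorem}

Part (a) has no failure event: bad luck can only make the sketch larger. For \(r=1\), the expected size matches the size of the output up to a constant, and the work matches that of the \(k\)-pass implementation. By part (b), distributed \(k\)-means++ takes a single round in which each machine sends \(O(k)\) points in expectation.

In Euclidean space the pass can be made much faster. Let \(\Delta\) be the ratio of the largest to the smallest nonzero distance in \(X\), and let \(\tO\) hide powers of \(\log n\).

\begin{theorem}\label{thm:fast}
For \(X\subset\R^d\) of known length \(n\), there is a one-pass algorithm whose output has exactly the \(k\)-means++ distribution. With probability at least \(1-1/n\), it stores \(\tO(k)\) points and runs in time \(\tO(nd+k^2d\log2\Delta)\).
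\end{theorem}

\paragraph{Remark on approximation guarantees.}
Since the distribution is unchanged, every theorem about \(k\)-means++ applies to our output. This includes the Euclidean ratio \(2\ln k+4\) of \citet{reddy}, the metric and bi-criteria bounds of \citet{kn}, and the noisy bound of \citet{shah}. Other streaming algorithms reach a constant ratio with \(O(k\log n)\) points \citep{braverman}. Our aim is to run \(k\)-means++ itself.

\subsection{Discussion of techniques and related work}

We give each point \(x\) an exponential \emph{mark} \(E_x\). The point accumulates \emph{load} at a rate equal to its current cost, and becomes a center when its load reaches its mark. This is the exponential race of \citet{mrs}. Our key observation is that at time \(t\) the square root of the load is \(\sqrt t\)-Lipschitz as a function of the point, whichever centers have been chosen. No load ever exceeds its mark. So, in the noiseless race, \(x\) cannot become a center by time \(t\) if some \(y\) satisfies
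\[
\sqrt{E_y}+\sqrt t\,\dist(x,y)<\sqrt{E_x}.
\]
This test involves two points and no centers, and it stays valid when more data arrives.

It remains to choose \(t\). Any \(k\) points that are far apart relative to their marks bound the duration of the race, and this bound also survives the arrival of more data. A weighted farthest-first traversal finds such points. We show that the resulting \(t\) is typically \(O(k/\phi^*)\), where \(\phi^*\) is the optimal cost with \(k-1\) centers, and that only \(O(k+t\phi^*)\) points survive the test. The two bounds together give \(O(k)\).

Several ingredients have close relatives. Keeping a point unless a nearby point has a smaller random rank is the idea behind the least-element lists of \citet{cohen}. For \(r=1\), our surviving points are the nuclei of a tessellation of the kind studied by \citet{jm}; see also the shifted decompositions of \citet{mpx}. Our count of the survivors resembles the analysis of online facility location by \citet{meyerson}. The traversal is the weighted version, due to \citet{df}, of the algorithm of \citet{gonzalez}. The hashing in Theorem~\ref{thm:fast} is that of \citet{diim}.

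The closest result in spirit is due to \citet{mrwz}. They simulate adaptive sampling for \emph{subspaces} in one turnstile pass, approximately and in space polynomial in \(k\) and \(d\). When the whole input is in memory, a running time near-linear in \(n\) and quadratic in \(k\) is implicit in the rejection sampler of \citet{clnss}, if exact distances are used in its rejection step. The new feature of Theorem~\ref{thm:fast} is that it uses one pass and \(\tO(k)\) points.

Section~\ref{sec:lower} marks the limits of exact simulation. Theorem~\ref{thm:ov} gives evidence that the \(k^2\) term cannot be avoided, so samplers that run in almost-linear time for all \(k\) have to distort the distribution. Theorem~\ref{thm:greedy} rules out a small sketch for greedy \(k\)-means++. Theorem~\ref{thm:noise} shows that \(\Theta(rk)\) is the right size under noise.

\begin{algorithm}[t]
\caption{One-pass \(k\)-means++}\label{alg:main}
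\begin{algorithmic}[1]
\Require a stream \(X\), \(k\geq2\), and a noise level \(r\geq1\)
\State \(s\gets\infty\), \ \(B\gets\varnothing\), \ \(\gamma\gets\sqrt r\)
\For{each batch of \(k\) consecutive points (the last may be shorter)}
\State Give each point of the batch an independent \(\mathrm{Exp}(1)\) mark and add it to \(B\).
\State \(s\gets\min\{s,3\sigma(B)\}\) \Comment{farthest-first traversal, Definition~\ref{def:traversal}}
\State \(B\gets K_s^\gamma(B)\) \Comment{delete dominated points, Definition~\ref{def:dom}}
\EndFor
\State \Return the \(k\) winners of the race on \(B\) \Comment{Definition~\ref{def:race}}
\end{algorithmic}
\end{algorithm}

\section{The Exponential Race}\label{sec:race}

Each point \(x\) receives an independent mark \(E_x\), exponential with mean \(1\). We call \(\rho_x:=\sqrt{E_x}\) its \emph{radius}. All ties are broken by a fixed order on the points.

\begin{definition}[The race]\label{def:race}
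Fix a noise rule. Start with loads \(L_0(x)=0\). Put \(f_1(x)=1\), and \(f_j(x)=\dist(x,C_{j-1})^2\) for \(j\geq2\). In step \(j=1,\dots,k\), let
\[
h_j:=\min_{x:\,f_j(x)>0}\frac{E_x-L_{j-1}(x)}{a_j(x)f_j(x)} .
\]
The minimizer is the \emph{winner} \(c_j\), and the loads become \(L_j(x):=L_{j-1}(x)+h_ja_j(x)f_j(x)\). The \emph{duration} of the race is \(T:=h_2+\dots+h_k\).
\end{definition}

By construction, \(L_j(x)\leq E_x\) for every \(x\), and \(L_j(c_j)=E_{c_j}\). The next lemma is standard.

\begin{lemma}\label{lem:law}
The winners have the distribution of \(k\)-means++ under the given noise rule.
\end{lemma}

\begin{proof}
Condition on the rule's own randomness. Suppose that, given the first \(j-1\) winners and waiting times, the residuals \(E_x-L_{j-1}(x)\) of the other points are independent \(\mathrm{Exp}(1)\) variables. This holds for \(j=1\). Write \(w=a_jf_j\). The pair \((c_j,h_j)\) has density \(w(c)\exp(-h\sum_xw(x))\) at \((c,h)\), so \(c_j\) is drawn in proportion to \(w\). Given this pair, each remaining residual is only known to exceed \(h_jw(x)\). Memorylessness restores the hypothesis for the next step.
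\end{proof}

\subsection{Which points can win?}

Keeping the points with the smallest marks is not enough, because a distant outlier wins even if its mark is large. We must compare each mark with the marks near it. We use the convention \(\infty\cdot0=0\).

\begin{definition}\label{def:dom}
Fix a \emph{level} \(s\in(0,\infty]\) and a \emph{slack} \(\gamma\geq1\). A point \(y\) \emph{dominates} \(x\) if
\[
\gamma\bigl(\rho_y+s\dist(x,y)\bigr)<\rho_x .
\]
Let \(K_s^\gamma(S)\) be the set of points of \(S\) that no point of \(S\) dominates. For \(s<\infty\), a set is \emph{\(s\)-separated} if \(\rho_y+\rho_{y'}\leq s\dist(y,y')\) for any two of its points.
\end{definition}

The set \(K_s^\gamma(S)\) grows with \(s\) and with \(\gamma\). The following deterministic lemma is the heart of the paper.

\begin{lemma}\label{lem:winners}
Let \(\gamma=\sqrt r\). Suppose that \(s=\infty\), or that \(X\) contains an \(s\)-separated set of \(k\) points. Then, for every noise rule of level \(r\), all \(k\) winners lie in \(K_s^\gamma(X)\).
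\end{lemma}

\begin{proof}
Let \(U_j(x):=\sum_{i\leq j}h_if_i(x)\), so that \(U_j(x)\leq L_j(x)\leq rU_j(x)\). In particular, \(U_j(x)\leq\rho_x^2\).

We first show that \(\sqrt T\leq s\). Assume \(s<\infty\). Distances to the centers only decrease, so every \(y\) satisfies
\[
T\dist(y,C_{k-1})^2\leq U_k(y)\leq\rho_y^2 .
\]
Among the \(k\) separated points, some two, \(y\) and \(y'\), share a nearest center in \(C_{k-1}\). Hence
\[
\sqrt T\dist(y,y')\leq\rho_y+\rho_{y'}\leq s\dist(y,y').
\]
Since \(\dist(y,y')>0\), this gives \(\sqrt T\leq s\).

Next, \(\sqrt{U_j(x)}\) is the Euclidean norm of the vector
\[
\Bigl(\sqrt{h_1},\ \sqrt{h_2}\dist(x,C_1),\ \dots,\ \sqrt{h_j}\dist(x,C_{j-1})\Bigr).
\]
Each function \(\dist(\cdot,C_i)\) is \(1\)-Lipschitz, so the vectors of \(x\) and \(y\) are within distance \(\sqrt T\dist(x,y)\). Taking \(x=c_j\), we get for every \(y\in X\)
\[
\rho_{c_j}=\sqrt{L_j(c_j)}\leq\gamma\sqrt{U_j(c_j)}
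\leq\gamma\Bigl(\sqrt{U_j(y)}+\sqrt T\dist(c_j,y)\Bigr)
\leq\gamma\bigl(\rho_y+s\dist(c_j,y)\bigr).\qedhere
\]
\end{proof}

\subsection{Deleted points are never needed again}

A deleted point might seem useful for dominating later arrivals. A surviving point always does at least as well.

\begin{lemma}\label{lem:closure}
For every \(x\in S\), the minimum of \(\rho_y+s\dist(x,y)\) over \(y\in S\) is attained in \(K_s^1(S)\). Consequently, if \(K_s^\gamma(S)\subseteq B\subseteq S\), then \(K_s^\gamma(B)=K_s^\gamma(S)\).
\end{lemma}

\begin{proof}
Let \(y\) attain the minimum, which is finite because \(y=x\) is allowed. If some \(y'\) had \(\rho_{y'}+s\dist(y,y')<\rho_y\), the triangle inequality would give \(\rho_{y'}+s\dist(x,y')<\rho_y+s\dist(x,y)\), a contradiction. So \(y\in K_s^1(S)\subseteq B\). The minimum is therefore the same over \(B\) as over \(S\), and it decides whether \(x\) is dominated.
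\end{proof}

\section{Analysis of the Undominated Set}\label{sec:size}

We now find a level that Lemma~\ref{lem:winners} accepts and at which few points survive.

\begin{definition}[Traversal]\label{def:traversal}
Let \(g_1\) be the point of \(S\) with the smallest radius, and write \(G_i=\{g_1,\dots,g_i\}\). For \(i=2,\dots,k\), let \(g_i\) attain
\[
\sigma_i:=\min_{x\in S}\frac{\rho_x}{\dist(x,G_{i-1})} .
\]
Then \(\sigma_2\leq\dots\leq\sigma_k\), and we put \(\sigma(S):=\sigma_k\). If \(S\) occupies fewer than \(k\) locations, we put \(\sigma(S):=\infty\).
\end{definition}

\begin{theorem}\label{thm:size}
For every fixed \(S\), \(\gamma\geq1\) and \(\lambda\geq0\),
\[
\Pr\Bigl[\,\bigl|K^\gamma_{3\sigma(S)}(S)\bigr|>185\,\gamma^2(k+\lambda)\Bigr]\leq2e^{-\lambda}.
\]
\end{theorem}

\paragraph{Proof idea.}
Let \(\phi^*(S)\) be the minimum of \(\phi(S,G)\) over sets \(G\subseteq S\) of at most \(k-1\) points. If \(\sigma(S)\) is large, then every point far from \(G_{k-1}\) has a large mark, which is unlikely when \(\phi^*(S)\) is large. When \(\phi^*(S)\) is small, most points are near one of \(k-1\) centers, and one point per cluster dominates nearly all the others. The algorithm never needs to know \(\phi^*(S)\).

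\subsection{The traversal finds a separated set}

\begin{lemma}\label{lem:traversal}
Let \(\sigma=\sigma(S)\) be finite.
\begin{enumerate}
\item[(i)] \(G_k\subseteq K_\sigma^1(S)\). Hence \(\sigma(B)=\sigma\) whenever \(K^1_\sigma(S)\subseteq B\subseteq S\).
\item[(ii)] \(G_k\) is \(3\sigma\)-separated.
\item[(iii)] If \(S\) contains an \(s\)-separated set of \(k\) points, then \(\sigma\leq s\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(i\geq2\) and any \(y\in S\),
\begin{equation}\label{eq:trav}
\rho_{g_i}=\sigma_i\dist(g_i,G_{i-1})
\leq\sigma_i\dist(y,G_{i-1})+\sigma_i\dist(g_i,y)
\leq\rho_y+\sigma\dist(g_i,y).
\end{equation}
The inequality between the two ends also holds for \(i=1\). So \(G_k\subseteq K^1_\sigma(S)\), and the traversal makes the same choices on \(B\) as on \(S\). This proves (i).

For (ii), let \(i<j\). Then \(\rho_{g_j}=\sigma_j\dist(g_j,G_{j-1})\leq\sigma\dist(g_i,g_j)\). By \eqref{eq:trav} with \(y=g_j\), we have \(\rho_{g_i}\leq2\sigma\dist(g_i,g_j)\). Add the two bounds.

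For (iii), every \(y\in S\) has \(\sigma\dist(y,G_{k-1})\leq\rho_y\). Two of the separated points share a nearest point of \(G_{k-1}\), and for them \(\sigma\dist(y,y')\leq\rho_y+\rho_{y'}\leq s\dist(y,y')\).
\end{proof}

\subsection{The level is small}

Define
\[
s_\lambda(S):=\sqrt{2(k+\lambda)/\phi^*(S)},
\]
with \(s_\lambda(S)=\infty\) when \(\phi^*(S)=0\).

\begin{lemma}\label{lem:level}
\(\Pr[\sigma(S)>s_\lambda(S)]\leq e^{-\lambda}\).
\end{lemma}

\begin{proof}
Assume \(\phi^*(S)>0\), and write \(s=s_\lambda(S)\). A \emph{transcript} consists of the points \(g_1,\dots,g_{k-1}\) and their marks \(e_1,\dots,e_{k-1}\). It determines \(\sigma_2,\dots,\sigma_{k-1}\). Call it \emph{consistent} if the traversal of these \(k-1\) points alone lists them in this order.

Ties have probability zero. Apart from ties, the traversal of \(S\) has a given consistent transcript and satisfies \(\sigma(S)>s\) exactly when every \(x\in S\setminus G_{k-1}\) has \(E_x>\ell_x\), where
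\[
\ell_x:=\max\Bigl\{e_1,\ \max_{2\leq i<k}\sigma_i^2\dist(x,G_{i-1})^2,\ s^2\dist(x,G_{k-1})^2\Bigr\}.
\]
Put \(Z:=\sum_ie_i+\sum_{x\notin G_{k-1}}\ell_x\). Then \(Z\geq s^2\phi(S,G_{k-1})\geq2(k+\lambda)\).

If the marks were exponential with rate \(\mu\), the probability that \(\sigma(S)>s\) would be
\[
P_\mu=\sum_{g_1,\dots,g_{k-1}}\int\mu^{k-1}e^{-\mu Z}\,de_1\cdots de_{k-1},
\]
taken over consistent transcripts. Comparing the integrands for \(\mu=1\) and \(\mu=1/2\) gives
\[
P_1\leq2^{k-1}e^{-(k+\lambda)}P_{1/2}\leq e^{-\lambda}.\qedhere
\]
\end{proof}

\subsection{Few points survive}

\begin{lemma}\label{lem:count}
For every fixed level \(s\), slack \(\gamma\) and \(\lambda\geq0\),
\[
\Pr\Bigl[\,|K_s^\gamma(S)|>5\gamma^2\bigl(k+2s^2\phi^*(S)+\lambda\bigr)\Bigr]\leq e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
We may assume that \(s^2\phi^*(S)\) is finite. Partition \(S\) into the at most \(k-1\) clusters of a solution of cost \(\phi^*(S)\). Fix a cluster \(A\) with center \(a\), and put
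\[
\delta_x:=s\dist(x,a),\qquad R:=\min_{y\in A}(\rho_y+\delta_y).
\]
Let \(y^*\) attain this minimum. If \(y^*\) does not dominate \(x\in A\), then \(\rho_x\leq\gamma(R+\delta_x)\). Let \(N_A\) count the points of \(A\) that satisfy this inequality. Then \(|K_s^\gamma(S)|\leq\sum_AN_A\), and the \(N_A\) are independent.

Let \(\Lambda(v):=\sum_{x\in A}(v-\delta_x)_+^2\). We have \(\Pr[R>v]=e^{-\Lambda(v)}\) with \(\Lambda\) continuous, so \(\Lambda(R)\) is an \(\mathrm{Exp}(1)\) variable. Given \(R\) and \(y^*\), the other marks in \(A\) are independent, and \(E_x\) equals \((R-\delta_x)_+^2\) plus an \(\mathrm{Exp}(1)\) variable. So \(x\neq y^*\) is counted with conditional probability at most
\[
\gamma^2(R+\delta_x)^2\leq\gamma^2\bigl((R-\delta_x)_++2\delta_x\bigr)^2
\leq\gamma^2\bigl(2(R-\delta_x)_+^2+8\delta_x^2\bigr).
\]
Choose \(\theta\) with \(e^\theta=1+1/(4\gamma^2)\). Then \(e^\theta\leq5/4\) and \(\theta\geq1/(5\gamma^2)\). A Bernoulli variable of mean \(p\) has exponential moment at most \(\exp((e^\theta-1)p)\), so
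\[
\E\bigl[e^{\theta N_A}\mid R,y^*\bigr]\leq\frac54\exp\Bigl(\frac{\Lambda(R)}2+2\sum_{x\in A}\delta_x^2\Bigr).
\]
Now \(\E[e^{\Lambda(R)/2}]=2\) and \(5/2<e\). Multiplying over the clusters gives
\[
\E\bigl[e^{\theta|K_s^\gamma(S)|}\bigr]\leq\exp\bigl(k+2s^2\phi^*(S)\bigr),
\]
and Markov's inequality finishes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:size}.}
By Lemma~\ref{lem:level}, \(K^\gamma_{3\sigma(S)}(S)\subseteq K^\gamma_{3s_\lambda(S)}(S)\) except with probability \(e^{-\lambda}\). Apply Lemma~\ref{lem:count} at the fixed level \(s=3s_\lambda(S)\), where \(2s^2\phi^*(S)\leq36(k+\lambda)\). The resulting bound is \(5\cdot37\,\gamma^2(k+\lambda)\). \qed

\section{A Mergeable Sketch for \(k\)-Means++}\label{sec:sketch}

\subsection{General metrics}

Fix \(\gamma=\sqrt r\).

\begin{definition}
A \emph{summary} of \(S\) is a pair \((s,B)\) such that \(K_s^\gamma(S)\subseteq B\subseteq S\), and either \(s=\infty\) or \(S\) contains an \(s\)-separated set of \(k\) points. The points of \(B\) are stored with their marks. To \emph{compress} a summary is to replace \(s\) by \(s':=\min\{s,3\sigma(B)\}\) and \(B\) by \(K^\gamma_{s'}(B)\). A \emph{sketch} is the result of a compression.
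\end{definition}

In particular, \((\infty,S)\) is a summary of \(S\).

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(i)] If \((s_1,B_1)\) and \((s_2,B_2)\) summarize disjoint lists \(S_1\) and \(S_2\), then \((\min\{s_1,s_2\},B_1\cup B_2)\) summarizes \(S_1\cup S_2\).
\item[(ii)] Compressing a summary of \(S\) gives a summary \((s',B')\) of \(S\) with \(s'\leq3\sigma(S)\) and \(B'=K^\gamma_{s'}(S)\).
\item[(iii)] If \((s,B)\) summarizes \(X\), then the races on \(B\) and on \(X\), with the same marks and multipliers, have the same winners.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A separated set in \(S_i\) is also one in \(S_1\cup S_2\). A point of \(S_i\) that is undominated in the union at level \(\min\{s_1,s_2\}\) is undominated in \(S_i\) at level \(s_i\), so it lies in \(B_i\).

(ii) If \(s'<s\), Lemma~\ref{lem:traversal}(ii) supplies an \(s'\)-separated set in \(B\). Since \(K^\gamma_{s'}(S)\subseteq K^\gamma_s(S)\subseteq B\), Lemma~\ref{lem:closure} gives \(B'=K^\gamma_{s'}(S)\). If \(s\leq3\sigma(S)\), the bound on \(s'\) is immediate. Otherwise \(\sigma(S)\) is finite and \(K^1_{\sigma(S)}(S)\subseteq B\), so \(\sigma(B)=\sigma(S)\) by Lemma~\ref{lem:traversal}(i).

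(iii) Suppose the first \(j-1\) winners and waiting times agree. Then each point of \(B\) has the same load and rate in both races. By Lemma~\ref{lem:winners}, the minimum defining \(h_j\) on \(X\) is attained by a point of \(B\). So step \(j\) agrees too.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Part (a) follows from Lemmas~\ref{lem:ops}(iii) and~\ref{lem:law}.

To merge two sketches, apply Lemma~\ref{lem:ops}(i) and compress. By Lemma~\ref{lem:ops}(ii), every sketch of \(S\) is contained in \(K^\gamma_{3\sigma(S)}(S)\), a set that does not depend on how the sketch was built. Theorem~\ref{thm:size} gives the tail bound in (b). Integrating it gives \(\E|B|=O(rk)\) and \(\E|B|^2=O(r^2k^2)\).

Algorithm~\ref{alg:main} merges its sketch with the trivial summary of each batch. A compression takes \(O((|B|+k)^2)\) distance evaluations and \(O(|B|+k)\) working space, and there are \(\lceil n/k\rceil\) batches. The final race takes \(O(k|B|)\) evaluations. The expected total is \(O(r^2nk)\). The bound on peak memory follows from (b) with \(\lambda=\ln(2n/\delta)\) and a union bound over the batches. \qed

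\paragraph{Weights and other exponents.}
For weighted inputs, give a point of weight \(w\) a mark of rate \(w\). For \(D^z\)-sampling with \(z\geq1\), put \(\rho_x=E_x^{1/z}\) and \(\gamma=r^{1/z}\), and use the \(\ell_z\) norm in Lemma~\ref{lem:winners}. The proofs are otherwise the same, with constants that depend on \(z\).

\paragraph{Precision of the marks.}
Only the binary exponents of the radii are needed during the pass. Round each radius up to a power of two and use slack \(2\gamma\). The result is still a summary for the true radii with slack \(\gamma\). By Lemma~\ref{lem:traversal}(ii) and (iii), rounding increases \(\sigma(S)\) by a factor of at most \(6\). So the stored points lie in \(K^{4\gamma}_{18\sigma(S)}(S)\), and Lemmas~\ref{lem:level} and~\ref{lem:count} bound their number as before, up to a constant. The marks of the stored points can be drawn at the end, conditioned on their exponents.

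\subsection{Near-linear time in Euclidean space}

Now let \(X\subset\R^d\) and \(\gamma=1\). Correctness does not require us to delete every dominated point, so we may look for dominators by hashing. Put
\[
\lambda:=3\ln n+2,\qquad q:=\lceil\log_2n\rceil+2,\qquad \Gamma:=16q .
\]

\begin{lemma}[Filter]\label{lem:filter}
There is a randomized procedure that deletes points from a summary \((s,B)\) of \(S\) and always leaves a summary. With probability at least \(1-ne^{-\lambda}\), all remaining points lie in \(K_s^\Gamma(S)\). It takes \(\tO(|B|d)\) time if all marks lie in \([e^{-\lambda},\lambda]\).
\end{lemma}

\begin{proof}
If \(s=\infty\), sort the points and keep the smallest mark at each location. Suppose \(s<\infty\). For each integer \(j\) such that \(B_j:=\{x\in B:2^j\leq\rho_x<2^{j+1}\}\) is nonempty, put
\[
Y_j:=\{y\in B:\rho_y<2^{j-1}\},\qquad w:=2^{j-2}/s .
\]
Repeat the following \(\lceil4\lambda\rceil\) times. Hash each point \(x\) to the bucket \(\bigl(\lfloor(\langle v_i,x\rangle+u_i)/w\rfloor\bigr)_{i\leq q}\), where the \(v_i\) are standard Gaussian vectors and the \(u_i\) are uniform in \([0,w]\), all independent. Pick one representative from \(Y_j\) in each bucket that meets \(Y_j\). Flag \(x\in B_j\) if the representative of its bucket dominates it, as checked with the true distance. After all \(j\) have been processed, delete the flagged points.

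Only dominated points are deleted, so the result is a summary. For marks in the stated range there are \(O(\lambda)\) values of \(j\), which gives the running time.

Let \(x\in B_j\setminus K_s^\Gamma(S)\). By Lemma~\ref{lem:closure}, some \(y\in B\) has \(\Gamma(\rho_y+s\|x-y\|)<\rho_x<2^{j+1}\). Thus \(y\in Y_j\) and \(\|x-y\|\leq w/(2q)\). One hash coordinate separates \(x\) from \(y\) with probability at most \(\|x-y\|/w\), so they share a bucket with probability at least \(1/2\).

A point at distance at least \(2w\) from \(x\) agrees with \(x\) in one coordinate with probability at most \(\Pr[|N(0,1)|\leq1/2]<1/2\). So the bucket of \(x\) contains such a point with probability at most \(n2^{-q}\leq1/4\). Every point of \(Y_j\) at distance less than \(2w\) from \(x\) dominates \(x\). Each repetition therefore flags \(x\) with probability at least \(1/4\), and \(x\) survives with probability at most \((3/4)^{4\lambda}\leq e^{-\lambda}\). A union bound over \(x\) finishes the proof.
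\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fast}.}
Let \(M:=505\,\Gamma^2(k+\lambda)=\tO(k)\). Modify Algorithm~\ref{alg:main} as follows. After adding a batch, run the filter, and compress only if \(|B|>M\). The pair \((s,B)\) is always a summary of the points seen so far, so the output distribution is exact.

Use Lemmas~\ref{lem:level}, \ref{lem:count} and~\ref{lem:filter} and a union bound. Except with probability \(5n^2e^{-\lambda}\leq1/n\), all marks lie in \([e^{-\lambda},\lambda]\), every run of the filter succeeds, and every prefix \(S\) of the stream satisfies
\[
\sigma(S)\leq s_\lambda(S)\qquad\text{and}\qquad\bigl|K^\Gamma_{5s_\lambda(S)}(S)\bigr|\leq M .
\]
Assume these events. A compression at prefix \(S\) leaves \(s\leq3s_\lambda(S)\), and hence \(|B|\leq M\). So we never hold more than \(M+k\) points, and the filters take \(\tO(nd)\) time in total.

A compression occurs at prefix \(S'\) only if more than \(M\) points survive the filter. This forces \(s>5s_\lambda(S')\), and in particular \(\phi^*(S')>0\). If the previous compression was at \(S\), then \(5s_\lambda(S')<3s_\lambda(S)\), so \(\phi^*(S')>2\phi^*(S)\). The positive values of \(\phi^*\) differ by a factor of at most \(n\Delta^2\). Hence there are \(O(\log(n\Delta))\) compressions. Each of them, like the final race, takes \(O(M^2d)=\tO(k^2d)\) time. \qed

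\section{Lower Bounds}\label{sec:lower}

We prove three limitations, concerning the running time, the greedy variant and the noise level.

\subsection{Quadratic dependence on \(k\) is necessary}

The Orthogonal Vectors problem asks whether two lists \(\mathcal A,\mathcal B\), each of \(m\) vectors in \(\{0,1\}^D\), contain a pair with inner product \(0\). The Orthogonal Vectors hypothesis says that no randomized algorithm solves it in time \(m^{2-\eta}\operatorname{poly}(D)\) for any \(\eta>0\). It follows from the randomized Strong Exponential Time Hypothesis \citep{williams}.

\begin{theorem}\label{thm:ov}
Assume the Orthogonal Vectors hypothesis, and let \(0<\eta<1\). No algorithm samples the \(k\)-means++ sequence \((c_1,\dots,c_k)\) in \(\R^d\) in time \((n+k^{2-\eta})\operatorname{poly}(d,\log n)\). This holds even with random access to the input and with \(\Delta=O(1)\).
\end{theorem}

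\begin{proof}
\emph{Construction.} We may assume that no vector of \(\mathcal A\) is zero. Append a coordinate that is \(0\) on \(\mathcal A\) and \(1\) on \(\mathcal B\), and let \(D\) denote the new dimension. Add the last standard basis vector to \(\mathcal A\), and the all-ones vector \(z\) to \(\mathcal B\). For \(x\in\mathcal B\), the number \(\mu(x):=\min_{a\in\mathcal A}\langle x,a\rangle\) is \(0\) if \(x\) had an orthogonal partner and \(1\) otherwise. Also \(\mu(z)=1\).

Define maps \(\beta\) and \(\alpha\) coordinate by coordinate, by \(\beta(0)=000\), \(\beta(1)=110\), \(\alpha(0)=100\) and \(\alpha(1)=001\). Then \(\|\beta(x)-\alpha(a)\|^2=D+2\langle x,a\rangle\). Take unit vectors \(u_1,\dots,u_{m+1}\) in dimension \(O(\log m)\) with pairwise inner products at most \(1/4\). Normalized random sign vectors have this property with high probability.

The \(i\)th vector \(x\) of \(\mathcal B\) becomes one \emph{light} point \((\beta(x),\sqrt{8D}\,u_i,0)\). The \(i\)th vector \(a\) of \(\mathcal A\) becomes a \emph{heavy} location \((\alpha(a),0,\sqrt D\,u_i)\) holding \(W\) points. The squared distances are
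\begin{itemize}
\item \(10D+2\langle x,a\rangle\) between a light point and a heavy location;
\item between \(12D\) and \(34D\) for two light points;
\item between \(D\) and \(6D\) for two heavy locations.
\end{itemize}
Let \(k=2m+2\), so that the output orders all the locations.

\emph{Analysis.} Fix a light point \(x\neq z\). While \(t\geq1\) heavy locations have no center, a step picks \(x\) or \(z\) at most \(68/(tW)\) times as often as it picks a new heavy location. Summing over \(t\), one of \(x,z\) is chosen before the last heavy location with probability \(O(\log m/W)\).

Once all heavy locations have centers, the sampling weights of \(x\) and \(z\) are \(10D+2\mu(x)\) and \(10D+2\). They stay fixed until one of the two is chosen. Therefore
\[
\Pr[x\text{ precedes }z]=\frac12-\frac{1-\mu(x)}{20D+2}\pm O\Bigl(\frac{\log m}W\Bigr).
\]
Take \(W\) to be a large constant times \(D\log m\). By Hoeffding's inequality, \(O(D^2\log m)\) independent runs determine every \(\mu(x)\) with high probability. Since \(n=O(mD\log m)\) and \(d=O(D+\log m)\), the assumed sampler would solve Orthogonal Vectors in time \(m^{2-\eta}\operatorname{poly}(D,\log m)\), contrary to the hypothesis.
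\end{proof}

\subsection{Greedy \(k\)-means++ has no small sketch}

Consider greedy \(k\)-means++ with two candidates. The first center is uniform. Each later step draws two independent \(D^2\)-samples and keeps the one that gives the smaller cost.

\begin{theorem}\label{thm:greedy}
Suppose a one-pass algorithm always outputs a sequence within total variation distance \(1/20\) of greedy \(k\)-means++ with two candidates. Then it uses \(\Omega(n)\) bits of memory, even for \(k=2\) and half-integer points of magnitude \(O(n)\) on the line.
\end{theorem}

\begin{proof}
We reduce from the Index problem. Alice holds \(\xi\in\{0,1\}^m\) and sends one message to Bob, who holds \(i\in[m]\) and must guess \(\xi_i\). Any constant advantage requires \(\Omega(m)\) bits \citep{knr}.

Let \(a_j=2m+2j\). Alice streams the two points \(a_j\pm\xi_j\) for each \(j\), and sends the memory state. Bob streams two copies of \(-a_j\) for each \(j\neq i\), and the two points \(-a_i\pm\frac12\). With \(b=2a_i\), he then streams \(N=200m\) copies of each of \(0\), \(b\) and \(-b\). In all there are \(n=604m\) points.

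The first center is \(0\) with probability greater than \(0.33\). Condition on this event. Adding the center \(b\) lowers the cost by
\[
2b\sum_{x}(x-a_i)_+=2b\Bigl(Na_i+2\sum_{j>i}(a_j-a_i)+\xi_i\Bigr).
\]
Adding \(-b\) lowers it by the same expression with \(\frac12\) in place of \(\xi_i\). So \(b\) beats \(-b\) exactly when \(\xi_i=1\).

The \(4m\) points other than \(0,\pm b\) have magnitude less than \(b\). Thus a candidate equals \(b\) with probability \(p\geq N/(2N+4m)>0.495\), and equals \(-b\) with the same probability. The better of these two locations is selected with probability at least \(3p^2>0.735\), and the worse with probability less than \(0.265\).

Bob answers \(1\) on output \((0,b)\), answers \(0\) on output \((0,-b)\), and otherwise tosses a coin. He is right with probability at least \(\frac12+\frac12(0.33)(0.47)-\frac1{20}>0.52\).
\end{proof}

\subsection{Linear dependence on the noise level is necessary}

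\begin{theorem}\label{thm:noise}
For all integers \(k\geq2\) and \(r\geq1\) there is an input \(X\) with the following property. Let \(B\subseteq X\) be a random subset chosen without knowledge of the noise rule. If, for every rule of level \(r\), noisy \(k\)-means++ can be sampled exactly using only centers from \(B\), then \(\E|B|\geq rk/2\).
\end{theorem}

\begin{proof}
Place \(r\) points at each of \(k\) locations. Form a set \(F\) by choosing one point at each location uniformly at random. Give multiplier \(r\) to the points of \(F\), and \(1\) to the rest. Each location receives exactly one center, which lies in \(F\) with probability \(r/(2r-1)>1/2\). As \(B\) is independent of \(F\),
\[
\frac k2<\E|C_k\cap F|\leq\E|B\cap F|=\frac{\E|B|}r .
\]
The first inequality is strict, so by continuity it persists when the points are moved slightly to make them distinct.
\end{proof}

\section{Conclusion and Discussion}

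The adaptivity of \(k\)-means++ costs no extra passes, and only a constant factor in expected memory over storing the output. Exactness does have a price elsewhere: quadratic time in \(k\) under the Orthogonal Vectors hypothesis, and linear memory for the greedy variant. We have not optimized the constant \(185\). We leave open whether the factor \(\log2\Delta\) in Theorem~\ref{thm:fast} can be removed, and whether adaptive sampling for subspaces admits an exact sketch of \(O(k)\) rows.

\end{document}
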